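\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{A pathwise proof of mean-field convergence for\\ heterogeneous contagious McKean--Vlasov systems}
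\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the mean-field convergence theorem of Feinstein and S{\o}jmark for particles with a common noise and heterogeneous contagion through hitting times. We first prove a law of large numbers for the paths that the particles would follow without contagion. The contagion is then handled one realisation at a time, by a deterministic argument in which the absence of atoms in the initial law replaces the usual crossing property of Brownian motion. The limiting Markov kernel is given by a formula. No martingale problem or M1 tightness estimate is needed, and several assumptions of the original theorem can be dropped, including the non-degeneracy of the noise.
\end{abstract}

\section{Introduction}

This paper concerns the large-population limit of diffusing particles in which every absorption at the origin pushes the other particles downwards. Each particle has a type $\theta=(u,v)\in\R^k\times\R^k$, and it suffers from the absorption of a particle of type $\hat\theta=(\hat u,\hat v)$ in proportion to $v\cdot\hat u$. Motivated by solvency contagion among banks, Feinstein and S{\o}jmark \cite{FS23} proved that the empirical measures have limit points $\bP^\star$, each of which describes the conditional laws of a solution to
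\begin{equation}\label{MV}
\begin{cases}
dX^\star_\theta(t)=b_\theta(t)dt+\sigma_\theta(t)dW_\theta(t)-dF\Bigl(\displaystyle\sum_{l=1}^k v_l\int_0^t g_\theta(s)d\cL^\star_l(s)\Bigr),\\[8pt]
\cL^\star_l(t)=\displaystyle\int u_l\,\PP(t\ge\tau^\star_\theta\mid B_0,\bP^\star)\,d\varpi(\theta),\qquad \cL^\star_l(0)=0,\quad l=1,\ldots,k,\\[8pt]
\tau^\star_\theta=\inf\{t>0:X^\star_\theta(t)\le0\},\qquad W_\theta=\rho B_0+\sqrt{1-\rho^2}B_\theta .
\end{cases}
\end{equation}
Here $\varpi$ is the limiting distribution of the types, $B_0$ is a Brownian motion shared by all particles, and $B_\theta$ is an idiosyncratic Brownian motion. The loss process $\cL^\star=(\cL_1^\star,\ldots,\cL_k^\star)$ may jump, and it is not required to be a function of $B_0$.

Our purpose is to give a simpler, self-contained proof of this result, which is \cite[Theorem 2.6]{FS23}. (Numbering in \cite{FS23} refers to the arXiv version.) We restate it as Theorem \ref{thm:main}.

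\subsection{Notation and structural conditions}

Fix $T>0$. All processes are defined on $[0,T]$, and $\inf\emptyset=\infty$. We give $C_\R=C[0,T]$ the uniform topology, and $D_\R=D[0,T]$ Skorokhod's M1 topology, whose definition is recalled in Section \ref{sec:M1}. The space $D_\R$ is separable and metric, and its Borel sets are generated by the evaluation maps \cite[Theorem 11.5.2]{Whi02}. Spaces $\cP(E)$ of probability measures carry the topology of weak convergence.

\begin{assump}[Coefficients]\label{as:coef}
The function $F:\R\to[0,\infty)$ is Lipschitz and non-decreasing, with $F(0)=0$. The functions $b_\theta(t)=b(\theta,t)$, $\sigma_\theta(t)=\sigma(\theta,t)$ and $g(\theta,\theta',t)\ge0$ are jointly continuous in $\theta,\theta'\in\R^{2k}$ and $t\in[0,T]$. The correlation parameter $\rho$ lies in $[0,1]$.
\end{assump}

Let $B_0,B_1,\ldots$ be independent Brownian motions. The $n$-particle system has types $\theta^i=(u^i,v^i)$ and starting points $X_i(0)>0$, for $i\le n$. These may be random and may depend on $n$.

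\begin{assump}[Types and starting points]\label{as:data}
For each $n$, the family $(\theta^i,X_i(0))_{i\le n}$ is independent of the Brownian motions. The types lie in a fixed compact set $\Theta=\{|u|+|v|\le C\}$ and satisfy $v^i\cdot u^j\ge0$ for all $i,j\le n$. For some $\varpi\in\cP(\Theta)$ and some Markov kernel $\nu_0$ from $\R^{2k}$ to $\R$,
\[
\nu^n:=\frac1n\sum_{i=1}^n\delta_{(\theta^i,X_i(0))}\longrightarrow\nu(d\theta,dx):=\varpi(d\theta)\nu_0(dx|\theta)
\]
in $\cP(\Theta\times\R)$, in probability. Finally, $\nu_0(\cdot|\theta)$ has no atoms for $\varpi$-almost every $\theta$, and $\nu(x\le\delta)=o(\delta)$ as $\delta\downarrow0$.
\end{assump}

These conditions follow from \cite[Assumption 2.4]{FS23}, under which $\nu_0(\cdot|\theta)$ has a density on $(0,\infty)$ bounded by $C_1x^\beta$ near zero, with $\beta>0$. We do not need the further requirements made there: that $\rho<1$, that $\sigma$ be bounded away from zero and H\"older in time, that $g$ be monotone, and that the initial laws have bounded densities and first moments.

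We write $\bar\theta=\int\theta\,d\varpi$ and $g_\theta(t)=g(\theta,\bar\theta,t)$. If $\varpi^n$ is the empirical measure of the types, then $\varpi^n\otimes\varpi^n$ is carried by the closed set $\{v\cdot\hat u\ge0\}$. The same is then true of its limit $\varpi\otimes\varpi$, so
\begin{equation}\label{eq:sign}
v\cdot\hat u\ge0\qquad\text{for all }\theta,\hat\theta\in\supp\varpi .
\end{equation}

\subsection{A look at the related literature}

The standard route to results of this kind is due to Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT15}. One proves M1 tightness, shows that a Brownian motion drives the limit, and uses its oscillations to show that limiting paths cross zero as soon as they reach it. This \emph{crossing property} makes the hitting time continuous. The route is followed in \cite{NS19}, with common noise in \cite{LS21}, and with heterogeneous types in \cite{FS23}. For finitely many types, \cite{NS20} constructs solutions by a fixed point theorem, without a particle approximation.

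The closest earlier proof that we know is that of Cuchiero, Rigger and Svaluto-Ferro \cite{CRS23}, for one type and no common noise (see also \cite{BGTZ22}). They split each path into a continuous and a monotone part, and they use the compactness of the set of laws of absorption times. We take both ideas from them. Their identification of the limit still uses a martingale argument and the crossing property.

Three other ideas below are borrowed. Deducing a mean-field limit from a law of large numbers for the inputs is Tanaka's method \cite{Tan84}, developed for additive noise in \cite{CDFM20}. That method relies on a continuous solution map, which we replace by a compactness argument. Freezing the common noise and integrating out the starting point is how Ledger and S{\o}jmark prove uniqueness for weak feedback \cite[Section 2]{LS20}. We use the same device to pass to the limit, for feedback of any strength. Lastly, our treatment of time zero is a deterministic form of the counting argument in \cite[Lemma 3.1]{FS23}.

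\subsection{Summary of the argument}

Call the path that a particle would follow without contagion its \emph{free path}. Given $B_0$ and the initial data, the free paths are independent, so their empirical measure converges to an explicit function of $B_0$ (Lemma \ref{lem:LLN}). The empirical measure of the absorption times lies in a compact space. Along a subsequence, we may therefore fix a realisation for which both measures converge.

The limiting loss is now a deterministic function, and a limiting path is a free path minus a deterministic monotone function of its type. Its infimum over $[0,t]$ is thus its starting point plus a quantity determined by the type and the free increments. Since the starting point has no atoms, this infimum is almost never zero. That is enough to pass to the limit in the loss (Proposition \ref{prop:pathwise}).

The outcome is a formula for $\bP^\star$, from which the kernel, the dynamics and the independence can be read off. In comparison with \cite{FS23}, we avoid the tightness estimates (Lemma 3.1 and Proposition 3.2 there), the disintegration (Section 3.3), the crossing property (Proposition 3.4) and the martingale problems (Propositions 3.7 and 3.8).

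\section{The particle system and mean-field convergence}

\subsection{The finite system and its cascades}

With $W_i=\rho B_0+\sqrt{1-\rho^2}B_i$, the free paths are
\[
Y_i(t)=X_i(0)+\int_0^tb_{\theta^i}(s)ds+\int_0^t\sigma_{\theta^i}(s)dW_i(s).
\]
Put $\bar\theta^i=\frac1n\sum_{j\ne i}\theta^j\in\Theta$ and $g_i(t)=g(\theta^i,\bar\theta^i,t)$. In integrated form, the particle system of \cite[Section 2.3]{FS23} is
\begin{equation}\label{eq:particles}
X_i(t)=Y_i(t)-F\Bigl(\frac1n\sum_{j\ne i,\ \tau_j\le t}(v^i\cdot u^j)g_i(\tau_j)\Bigr),\qquad \tau_i=\inf\{t\ge0:X_i(t)\le0\}.
\end{equation}
Simultaneous absorptions are resolved by the cascade condition of \cite{FS23}, which we write in terms of sets. At time $t$, let $\cD_t^0=\emptyset$, and let $\cD_t^r$ consist of those $i$ with $\tau_i\ge t$ for which
\begin{equation}\label{eq:cascade}
Y_i(t)\le F\Bigl(\frac1n\sum_{j:\,\tau_j<t}(v^i\cdot u^j)g_i(\tau_j)+\frac1n\sum_{j\in\cD_t^{r-1}}(v^i\cdot u^j)g_i(t)\Bigr).
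\end{equation}
These sets increase with $r$ and are constant from $r=n$ onwards. The particles absorbed at time $t$ are those in $\cD_t^n$. To build the solution, one waits until a surviving particle reaches zero, runs the cascade, and repeats, at most $n$ times. So $(X_i,\tau_i)_{i\le n}$ is a Borel, non-anticipative function of $(\theta^i,Y_i)_{i\le n}$, and all $\tau_i$ are positive.

The convergence proof uses just one consequence of this rule. Fix a constant $K>0$ with $K\ge C^2\Vert F\Vert_{\mathrm{Lip}}\max_{\Theta\times\Theta\times[0,T]}g$. List the absorbed particles as $i_1,i_2,\ldots$, ordered by absorption time and then by the round $r$ in which they first appear, with ties broken arbitrarily. In the round where $i_p$ first appears, the sums in \eqref{eq:cascade} involve only particles that precede it in the list. Hence
\begin{equation}\label{eq:list}
Y_{i_p}(\tau_{i_p})\le K(p-1)/n .
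\end{equation}

\subsection{The convergence theorem}

The objects of interest are the empirical measures
\[
\bP^n=\frac1n\sum_{i=1}^n\delta_{(\theta^i,X_i)}\in\cP(\R^{2k}\times D_\R).
\]

\begin{thm}[Mean-field convergence]\label{thm:main}
Under Assumptions \ref{as:coef} and \ref{as:data}, every subsequence of $(\bP^n,B_0)$ has a further subsequence that converges in law. Let $(\bP^\star,B_0)$ be any limit point. There are measures $\bP^\star_\theta\in\cP(D_\R)$, $\theta\in\R^{2k}$, given by a Borel function of $(\theta,\bP^\star,B_0)$, such that almost surely
\begin{equation}\label{eq:kernel}
\bP^\star(d\theta,d\eta)=\varpi(d\theta)\bP^\star_\theta(d\eta).
\end{equation}
On an extension of the probability space, there are Brownian motions $B_\theta$ and c\`adl\`ag processes $X^\star_\theta$, with $X^\star_\theta(0)\sim\nu_0(\cdot|\theta)$, for which the following hold.
\begin{enumerate}
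\item[(i)] The pair $(\bP^\star,B_0)$, the family $(B_\theta)_\theta$ and the family $(X^\star_\theta(0))_\theta$ are mutually independent.
\item[(ii)] For every $\theta$ and every bounded or non-negative Borel function $\phi$ on $D_\R$,
\[
\int\phi\,d\bP^\star_\theta=\E[\phi(X^\star_\theta)\mid B_0,\bP^\star]\quad\text{almost surely}.
\]
\item[(iii)] The processes $X_\theta^\star$ solve \eqref{MV} on $[0,T]$, where the conditional probabilities are the versions supplied by $\bP^\star_\theta$.
\end{enumerate}
\end{thm}

In the terminology of \cite{FS23}, the family $(\bP^\star_\theta)_\theta$ is a random Markov kernel.

\begin{rem}[The terminal time]
In \cite[Section 3]{FS23}, the paths are frozen at $T$ and regarded as elements of $D[0,S]$ for some $S>T$. Freezing is $1$-Lipschitz for the M1 metrics, as one sees by appending horizontal segments to parametric representations. It also has a Borel left inverse, namely restriction to $[0,T]$. Theorem \ref{thm:main} therefore implies the same statement under that convention.
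\end{rem}

\section{Limit points of the particle system}

We shall use Skorokhod's representation theorem \cite[Theorem 6.7]{Bil99} in the following form.
\begin{itemize}
\item[(S)] Let $h_n:E_n\to E$ be Borel maps between Polish spaces, and let $\zeta_n$ be random elements of $E_n$ such that $h_n(\zeta_n)\to\zeta$ in law. Then there are copies of the $\zeta_n$ and of $\zeta$ on one probability space for which $h_n(\zeta_n)\to\zeta$ almost surely.
\end{itemize}
To obtain this from the usual statement, represent the $h_n(\zeta_n)$ first, and then sample each $\zeta_n$ from its conditional law given $h_n(\zeta_n)$.

\subsection{A law of large numbers for the free paths}

For a Brownian motion $W$, let $Z_\theta=\int_0^\cdot b_\theta\,ds+\int_0^\cdot\sigma_\theta\,dW$. Doob's inequality gives
\begin{equation}\label{eq:doob}
\E\Vert Z_\theta-Z_{\theta'}\Vert_\infty^2\le2T^2\Vert b_\theta-b_{\theta'}\Vert_\infty^2+8T\Vert\sigma_\theta-\sigma_{\theta'}\Vert_\infty^2 ,
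\end{equation}
so $\theta\mapsto Z_\theta$ is continuous in $L^2$. It therefore has a measurable version: a Borel map $Z:\R^{2k}\times C_\R\to C_\R$, whose values are paths starting at zero, such that $Z(\theta,W)=Z_\theta$ almost surely for each $\theta$. (Replace $\theta$ by countably valued Borel approximations that make the $L^2$ error at most $2^{-r}$. Take the limit as $r\to\infty$ where it exists, and zero elsewhere.)

Let $B$ be a Brownian motion. For $z=(\theta,x)$ and a fixed path $w\in C_\R$, set
\[
Y^{z,w}=x+Z\bigl(\theta,\rho w+\sqrt{1-\rho^2}B\bigr),\qquad R(w)=\int\Law(\theta,Y^{z,w})\,\nu(dz)\in\cP(\Theta\times C_\R).
\]
Only the following features of these measures will matter for the contagion.

\begin{defn}[Admissible laws]
A law $R$ of pairs $(\theta,y)\in\Theta\times C_\R$, with first marginal $\varpi$, is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $R(y(0)\le\delta)=o(\delta)$ as $\delta\downarrow0$, and
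\item[(A2)] the conditional law of $y(0)$ given $(\theta,y-y(0))$ almost surely has no atoms.
\end{enumerate}
\end{defn}

Under $R(w)$, we have $(\theta,y(0))\sim\nu$, while $y-y(0)$ is a function of $\theta$ and an independent Brownian motion. The conditional law in (A2) is thus $\nu_0(\cdot|\theta)$. By Assumption \ref{as:data}, $R(w)$ is admissible for every $w$.

\begin{lem}[Convergence of the free paths]\label{lem:LLN}
The measures $\bR^n=\frac1n\sum_{i=1}^n\delta_{(\theta^i,Y_i)}$ converge to $R(B_0)$ in probability.
\end{lem}

\begin{proof}
Countably many bounded Lipschitz functions determine weak convergence on $\Theta\times C_\R$, so it suffices to test against one such function $\phi$. Put $h(z,w)=\E[\phi(\theta,Y^{z,w})]$, so that $\int\phi\,dR(w)=\int h(z,w)\nu(dz)$. Given $B_0$ and all the $z^i=(\theta^i,X_i(0))$, the variables $\phi(\theta^i,Y_i)$ are independent with means $h(z^i,B_0)$. Hence
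\[
\E\Bigl|\int\phi\,d\bR^n-\int h(z,B_0)\,\nu^n(dz)\Bigr|^2\le\frac{\Vert\phi\Vert_\infty^2}{n}.
\]
By \eqref{eq:doob} and Jensen's inequality, $z\mapsto h(z,B_0)$ is continuous in $L^2$. So the function $q(z,z')=\E[h(z,B_0)h(z',B_0)]$ is bounded and continuous. As $\nu^n$ is independent of $B_0$,
\[
\E\Bigl|\int h(z,B_0)\,(\nu^n-\nu)(dz)\Bigr|^2=\E\iint q\;d(\nu^n-\nu)\,d(\nu^n-\nu).
\]
The double integral is a bounded, weakly continuous function of $\nu^n$ that vanishes at $\nu$. Its expectation therefore tends to zero.
\end{proof}

\subsection{Subtracting a monotone path}\label{sec:M1}

The completed graph of a c\`adl\`ag path $\eta$ on $[0,t]$ is its graph with each jump, including a possible one at $t$, filled in by a vertical segment. A parametric representation is a continuous map of $[0,1]$ onto the completed graph that traverses it in order. The M1 distance between two paths is the infimum of the uniform distances between their parametric representations.

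The next lemma is standard (compare \cite[Corollaries 12.5.1 and 12.7.1]{Whi02}). We include a proof to make clear that a jump at the endpoint is harmless.

\begin{lem}[Continuous minus monotone]\label{lem:M1}
Let $t>0$ and let $y_n\to y$ in $C[0,t]$. Let $f_n$ and $f$ be non-decreasing c\`adl\`ag functions on $[0,t]$ that vanish at zero, with $f_n\to f$ pointwise on a dense set containing $t$. Then $y_n-f_n\to y-f$ in the M1 topology on $[0,t]$, and $\inf_{[0,t]}(y_n-f_n)\to\inf_{[0,t]}(y-f)$.
\end{lem}

\begin{proof}
Put $\ell=t+f(t)$ and $\lambda(r)=t\wedge\inf\{s\in[0,t]:s+f(s)\ge r\}$ for $r\ge0$. For $r\le\ell$, we have $\lambda(r)=s$ exactly when $f(s-)\le r-s\le f(s)$, where $f(0-)=0$. Thus $\lambda$ is non-decreasing and $1$-Lipschitz, and
\[
\gamma(a)=\bigl(\lambda(a\ell),\ y(\lambda(a\ell))-(a\ell-\lambda(a\ell))\bigr),\qquad a\in[0,1],
\]
is a parametric representation of $y-f$. Define $\ell_n,\lambda_n,\gamma_n$ in the same way from $y_n,f_n$.

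Fix $r$, and take $s$ in the dense set. If $s<\lambda(r)$, then $s+f(s)<r$, so $\lambda_n(r)\ge s$ for large $n$. If $s>\lambda(r)$, then $s+f(s)>r$, so $\lambda_n(r)\le s$ for large $n$. Hence $\lambda_n\to\lambda$ pointwise, and locally uniformly by the Lipschitz bound. Since $\ell_n\to\ell$, it follows that $\gamma_n\to\gamma$ uniformly. This gives both claims, because the infimum of a path is the minimum of the second coordinate of any parametric representation.
\end{proof}

\subsection{Convergence of the feedback for a fixed realisation}

For $\eta\in D_\R$, let $\tau(\eta)=\inf\{t\in[0,T]:\inf_{[0,t]}\eta\le0\}$. By right-continuity, $\tau(\eta)\le t$ if and only if $\inf_{[0,t]}\eta\le0$. In particular, $\tau$ is Borel. If $\eta$ has no upward jumps, these infima are attained, so $\tau(\eta)$ is the first time at which $\eta\le0$.

For $P\in\cP(\Theta\times D_\R)$, and for a c\`adl\`ag function $L:[0,T]\to\R^k$ of finite variation, define
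\begin{gather*}
\Lambda(P)(t)=\int u\,\one_{\{\tau(\eta)\le t\}}\,P(d\theta,d\eta),\\
f^L_\theta(t)=F\Bigl(\int_{(0,t]}g_\theta(s)\,d(v\cdot L)(s)\Bigr),\qquad\Psi_L(\theta,y)=(\theta,y-f^L_\theta).
\end{gather*}
Thus $\Lambda$ computes the loss produced by a law on paths, while $\Psi_L$ subtracts from a free path the feedback produced by a loss.

Let $I=[0,T]\cup\{\infty\}$, with $\infty$ an isolated point, and set
\[
\bm^n=\frac1n\sum_{j=1}^n\delta_{(\theta^j,\tau_j)}\in\cP(\Theta\times I).
\]
We denote points of the compact space $\Theta\times I$ by $(\hat\theta,s)$. The following deterministic statement is the core of the proof.

\begin{prop}[Pathwise convergence]\label{prop:pathwise}
For each $n$ in a subsequence, fix non-random $(\theta^i,Y_i)_{i\le n}$ in $\Theta\times C_\R$ with $Y_i(0)>0$ and $v^i\cdot u^j\ge0$, and define $(X_i,\tau_i)_{i\le n}$ by \eqref{eq:particles}--\eqref{eq:cascade}. Suppose that $\bR^n\to R$ with $R$ admissible, and that $\bm^n\to m$. Put $L(t)=\int\hat u\,\one_{\{s\le t\}}\,dm$. Then
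\[
L(0)=0,\qquad\bP^n\to P:=R\circ\Psi_L^{-1},\qquad L=\Lambda(P).
\]
\end{prop}

\begin{proof}
\emph{Step 1: no loss at time zero.} Suppose that $m(s=0)>\eps>0$, and fix $t\in(0,T]$. The set $\{s<t\}$ is open, so for large $n$ more than $\eps n$ particles are absorbed before time $t$. By \eqref{eq:list}, the first $\lfloor\eps n\rfloor+1$ of them have $\min_{[0,t]}Y_i\le K\eps$. The set $\{\min_{[0,t]}y\le K\eps\}$ is closed, and so
\[
R\bigl(\min\nolimits_{[0,t]}y\le K\eps\bigr)\ge\limsup_n\bR^n\bigl(\min\nolimits_{[0,t]}y\le K\eps\bigr)\ge\eps .
\]
Letting $t\downarrow0$ gives $R(y(0)\le K\eps)\ge\eps$. For small $\eps$, this contradicts (A1). Hence $m(s=0)=0$, so $L(0)=0$ and
\begin{equation}\label{eq:f}
f^L_\theta(t)=F\Bigl(\int(v\cdot\hat u)g_\theta(s)\one_{\{s\le t\}}\,dm\Bigr).
\end{equation}
The first marginal of $m$ is $\varpi$. By \eqref{eq:sign}, $f^L_\theta$ is therefore non-decreasing for $\theta\in\supp\varpi$.

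\smallskip
\emph{Step 2: following one particle.} Let $\mathbb T=\{t\in(0,T):m(s=t)=0\}\cup\{T\}$, which is dense in $[0,T]$. For $t\in\mathbb T$, the boundary of $\{s\le t\}$ is $m$-null; for $t=T$ it is empty. So, for continuous $\psi$,
\begin{equation}\label{eq:port}
\int\psi\,\one_{\{s\le t\}}\,d\bm^n\to\int\psi\,\one_{\{s\le t\}}\,dm,\qquad t\in\mathbb T.
\end{equation}
Take any indices $i=i_n\le n$ such that $(\theta^{i},Y_{i})\to(\theta,y)$ with $\theta\in\supp\varpi$. By \eqref{eq:particles}, the function $f_n=Y_i-X_i$ is non-decreasing, vanishes at zero, and satisfies
\[
f_n(t)=F\Bigl(\int(v^i\cdot\hat u)g_i(s)\one_{\{s\le t\}}\,d\bm^n+O(1/n)\Bigr),
\]
where the error accounts for the omitted term $j=i$. Since $\theta^i\to\theta$ and $\bar\theta^i\to\bar\theta$, we have $(v^i\cdot\hat u)g_i(s)\to(v\cdot\hat u)g_\theta(s)$ uniformly on $\Theta\times[0,T]$. By \eqref{eq:f} and \eqref{eq:port}, $f_n\to f^L_\theta$ on $\mathbb T$. With $\eta=y-f^L_\theta$, Lemma \ref{lem:M1} now gives
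\begin{equation}\label{eq:one}
X_{i_n}\to\eta\ \text{ in }D_\R,\qquad\inf_{[0,t]}X_{i_n}\to\inf_{[0,t]}\eta\ \text{ for every }t\in\mathbb T.
\end{equation}

\emph{Step 3: averaging over the particles.} Since $\bR^n\to R$, (S) provides random indices $i_n$, uniform on $\{1,\ldots,n\}$, and a pair $(\theta,y)\sim R$ such that $(\theta^{i_n},Y_{i_n})\to(\theta,y)$ almost surely. Then \eqref{eq:one} holds almost surely. The laws of $(\theta^{i_n},X_{i_n})$ and $(\theta,\eta)$ are $\bP^n$ and $P$, so $\bP^n\to P$.

Now fix $t\in\mathbb T$, and write
\[
\inf_{[0,t]}\eta=y(0)+\inf_{[0,t]}\bigl(y-y(0)-f^L_\theta\bigr).
\]
Because $L$ is not random, the last term is a function of $(\theta,y-y(0))$. By (A2), $\inf_{[0,t]}\eta\ne0$ almost surely. Hence \eqref{eq:port}, \eqref{eq:one} and bounded convergence yield
\[
L(t)=\lim_n\E\bigl[u^{i_n}\one_{\{\inf_{[0,t]}X_{i_n}\le0\}}\bigr]=\E\bigl[u\,\one_{\{\inf_{[0,t]}\eta\le0\}}\bigr]=\Lambda(P)(t).
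\]
Both sides are right-continuous, and $\mathbb T$ is dense and contains $T$. So $L=\Lambda(P)$ on $[0,T]$.
\end{proof}

\subsection{Identifying the limit points: proof of Theorem \ref{thm:main}}

\begin{proof}
\emph{Existence of limit points.} Start from any subsequence. By Lemma \ref{lem:LLN} and the compactness of $\cP(\Theta\times I)$, there is a further subsequence along which
\[
(B_0,\bR^n,\bm^n)\to(B_0,R(B_0),\bm)\quad\text{in law},
\]
for some random measure $\bm$. Apply (S) with $\zeta_n=(B_0,(\theta^i,Y_i)_{i\le n})$ to make this convergence almost sure. Every $R(w)$ is admissible, so Proposition \ref{prop:pathwise} applies to almost every realisation. The copies of $(\bP^n,B_0)$ thus converge almost surely to a pair $(\bP^\star,B_0)$ for which
\begin{equation}\label{eq:formula}
\bP^\star=R(B_0)\circ\Psi_{\cL^\star}^{-1}\quad\text{and}\quad\cL^\star(0)=0,\qquad\text{where }\cL^\star:=\Lambda(\bP^\star).
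\end{equation}
This proves the first claim of the theorem.

For each $t$, the quantity
\[
f^{\Lambda(P)}_\theta(t)=F\Bigl(\int(v\cdot\hat u)\,g_\theta(\tau(\eta))\,\one_{\{0<\tau(\eta)\le t\}}\,P(d\hat\theta,d\eta)\Bigr)
\]
is Borel in $(\theta,P)$. Hence so is the path $f^{\Lambda(P)}_\theta\in D_\R$, and \eqref{eq:formula} is a Borel condition on $(\bP^\star,B_0)$. An arbitrary limit point has the law of a pair constructed above, as we may start from the subsequence that defines it. So every limit point satisfies \eqref{eq:formula} almost surely.

\smallskip
\emph{The kernel.} Fix a limit point $(\bP^\star,B_0)$. For every $\theta\in\R^{2k}$, define
\[
\bP^\star_\theta=\int\Law\bigl(Y^{(\theta,x),w}-f^L_\theta\bigr)\,\nu_0(dx|\theta)\,\Big|_{w=B_0,\ L=\cL^\star}.
\]
By Fubini's theorem, this is a Borel function of $(\theta,\bP^\star,B_0)$. In view of the definition of $R(w)$, the first identity in \eqref{eq:formula} is exactly \eqref{eq:kernel}.

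\smallskip
\emph{The processes.} Extend the probability space by a Brownian motion $B$ and a uniform variable $U$ on $(0,1)$, independent of each other and of $(\bP^\star,B_0)$. Let $B_\theta=B$, let $X^\star_\theta(0)$ be the $U$-quantile of $\nu_0(\cdot|\theta)$, and set
\[
X^\star_\theta=X^\star_\theta(0)+Z\bigl(\theta,\rho B_0+\sqrt{1-\rho^2}B_\theta\bigr)-f^{\cL^\star}_\theta .
\]
Then (i) and the first line of \eqref{MV} hold by construction. Since $\cL^\star$ is a function of $\bP^\star$, conditioning on $(B_0,\bP^\star)$ fixes $B_0$ and $\cL^\star$ and leaves the law of $(B,U)$ unchanged. This gives (ii).

For $\varpi$-almost every $\theta$, the path $X^\star_\theta$ almost surely starts above zero and, by \eqref{eq:sign}, has no upward jumps. For these types, $\tau^\star_\theta=\tau(X^\star_\theta)$ almost surely. Therefore \eqref{eq:kernel} and (ii) give
\[
\cL^\star_l(t)=\int u_l\,\bP^\star_\theta(\tau\le t)\,d\varpi(\theta)=\int u_l\,\PP(t\ge\tau^\star_\theta\mid B_0,\bP^\star)\,d\varpi(\theta).
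\]
Together with $\cL^\star(0)=0$, this proves (iii).
\end{proof}

We took all the $B_\theta$ equal only for convenience. Any other Brownian motions and starting points with the stated laws and with property (i) give (ii) and (iii) in the same way.

\begin{rem}[The limit does not anticipate the noise]
Let $L^n(t)=\frac1n\sum_ju^j\one_{\{\tau_j\le t\}}$. For times $t_1,\ldots,t_r\le t$, the vector $(L^n(t_j),B_0(t_j))_{j\le r}$ is independent of $B_0(t+\cdot)-B_0(t)$. By \eqref{eq:port}, this independence passes to the limit whenever $\E[\bm(s=t_j)]=0$ for all $j$, which excludes only countably many times. Right-continuity removes the restriction. Together with (i), this shows that $(B_0,B_\theta)$ is a Brownian motion in the completed filtration generated by $X^\star_\theta(0)$, $B_0$, $B_\theta$ and $\cL^\star$. The process $X^\star_\theta$ is adapted to this filtration.
\end{rem}

\section{Some remarks on scope and further questions}

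Proposition \ref{prop:pathwise} makes no reference to Brownian motion. It applies to any continuous additive noise for which the empirical measure of the free paths has an admissible limit. In this generality, the absence of atoms cannot simply be dropped. Take $k=1$, $u^i=v^i=1$, $g=1$, $F(x)=x^+$, $\sigma=0$, $b=-1$ and $X_i(0)=T+1/n$. No particle is absorbed, and the limiting path is $t\mapsto T-t$. This path reaches zero at $T$, but lacks the jump that \eqref{MV} would then require.

Like the proof in \cite{FS23}, our argument does not decide whether limit points obey the mean-field cascade condition proposed there, nor whether $\bP^\star$ is in general a function of $B_0$. It also relies on $b$ and $\sigma$ not depending on the position of the particle, since this is what allows the free paths to be defined before the contagion is known. It would be interesting to find a substitute for that step when the coefficients depend on the state.

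\end{document}
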